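\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nef classes on surfaces and the blow-up of their K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a nef class on a compact K\"ahler surface $(X,\omega)$, for instance the first Chern class of a nef line bundle. The class $\alpha+t\omega$ is K\"ahler for $t>0$, but in general its potentials cannot be kept bounded as $t\to0$. We study how fast they must blow up when $\alpha$ is the class of an effective divisor. If $\alpha$ is big, or if the divisor has unitary holonomy, the least possible oscillation is $O(\log 1/t)$. In all remaining cases it is asymptotic to $\frac43\|c\|\,((\alpha+t\omega)^2)^{-1/2}$, where $c$ is a harmonic cochain on the dual graph of the divisor. Hence $t^{-1/2}$ is the optimal general rate for effective classes. The main result is the uniform convergence of the plurisubharmonic envelopes, in a double scaling limit, to an explicit algebraic function of the logarithmic distance to the divisor. As an application we obtain the exact blow-up of Yau's $C^0$-estimate at such boundary points of the K\"ahler cone.
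\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(X,\omega)$ be a compact K\"ahler manifold and let $\alpha$ be a real $(1,1)$-class, represented by a smooth closed form $\theta$. The class is \emph{nef} if for every $t>0$ there is a smooth function $\varphi$ with
\begin{equation}\label{eq:nef}
\theta+t\omega+dd^c\varphi>0 .
\end{equation}
When $\alpha=c_1(L)$ this says that $L$ has Hermitian metrics whose curvature is arbitrarily close to being positive. Demailly, Peternell and Schneider \cite{DPS} showed by an example on a ruled surface that these metrics may have no bounded limit. The definition gives no control on how fast they degenerate.

The same issue arises in the Calabi--Yau theorem \cite{Y}. Given a smooth probability volume form $dV$, there is a unique smooth solution of \eqref{eq:nef} such that
\begin{equation}\label{eq:MA}
(\theta+t\omega+dd^c\varphi_t)^n=(\alpha+t\omega)^n\,dV,\qquad \sup_X\varphi_t=0,
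\end{equation}
where $n=\dim X$. If $\theta\ge0$, then $\varphi_t$ stays bounded as $t\to0$ \cite{EGZ,DPa}. For a general nef class the known uniform estimate \cite{BEGZ,FGS,GPTW} is
\begin{equation}\label{eq:GPTW}
0\le V_t-\varphi_t\le C\qquad(0<t\le1),
\end{equation}
with $C$ independent of $t$. Here $V_t$ is the envelope
\[
V_t:=\sup\{v\le 0:\ v\text{ is }(\theta+t\omega)\text{-psh}\}.
\]
We put
\[
M(t):=-\inf_XV_t .
\]
By \eqref{eq:GPTW}, the number $M(t)$ equals, up to a bounded error, both the oscillation of $\varphi_t$ and the least oscillation of a smooth solution of \eqref{eq:nef}. The estimate says nothing about the size of $M(t)$ itself. This leaves the following problem: \emph{how fast does $M(t)$ grow as $t\to0$?}

\subsection{Outline of the setting and the main results}

We treat this problem when $X$ is a surface and $\alpha$ is the class of an effective $\R$-divisor $D$. This includes all nef line bundles of non-negative Iitaka dimension. If $\alpha^2=0$ and $\alpha\neq0$, then $D$ may be taken connected, and $\alpha$ has degree zero on each of its components. The failure of the harmonic potentials of $\theta$ on these components to fit together is measured by a harmonic cochain $c$ on the dual graph of $D$, which we call the \emph{holonomy} (section \ref{sub:graph}). For integral $D$ it vanishes precisely when $\mathcal O(D)$ is unitary flat on the reduced total transform of $D$ in a log resolution.

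\subsubsection*{The big and the unitary settings}
If $\alpha^2>0$, or if $c=0$, we show that
\begin{equation}\label{eq:intro-log}
M(t)=O(\log 1/t)
\end{equation}
(Theorems \ref{thm:big} and \ref{thm:unitary}).

\subsubsection*{The non-unitary setting}
The main result concerns the case $c\ne0$, where the growth is much faster. Let $\ell>0$ be a solution of $\theta-dd^c\ell=[D]$, so that $\ell$ measures the logarithmic distance to $D$, and put
\[
\eps_t:=\frac{1}{\|c\|}\sqrt{\frac{t\,\omega\cdot D}{2}},\qquad
H(\lambda):=\lambda+\frac23\Big(1+\lambda^3-(1+\lambda^2)^{3/2}\Big).
\]
The function $H$ increases from $H(0)=0$ to $H(\infty)=2/3$. We prove (Theorem \ref{thm:main}) that
\begin{equation}\label{eq:intro-profile}
\sup_X\big|\eps_tV_t+H(\eps_t\ell)\big|\longrightarrow0\qquad(t\to0).
\end{equation}
Thus the envelopes have a universal profile in the double scaling limit where $t\to0$ and $\ell\sqrt t$ is fixed. In particular,
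\begin{equation}\label{eq:intro-M}
M(t)\sim\frac43\,\frac{\|c\|}{\sqrt{(\alpha+t\omega)^2}},
\end{equation}
and the oscillation of the solution of \eqref{eq:MA} has the same asymptotics (Corollary \ref{cor:MA}). No assumption is made on the genera, multiplicities or singularities of the components of $D$.

Together, \eqref{eq:intro-log} and \eqref{eq:intro-M} give the bound $M(t)=O(t^{-1/2})$ for every effective nef class on a surface. They also show that the order of growth is never strictly between $\log 1/t$ and $t^{-1/2}$ (Corollary \ref{cor:dichotomy}). The rate $t^{-1/2}$ is attained by the anticanonical bundle of the plane blown up at nine points of a nodal cubic (section \ref{sub:example}).

The effectivity assumption is used throughout when $\alpha^2=0$. We obtain no bound for nef classes of square zero that contain no effective divisor, and we do not treat higher dimensions.

\subsection{Further relations to earlier work}

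Neighborhoods of curves with topologically trivial normal bundle were studied by Ueda, first for smooth curves \cite{U1} and then for a rational curve with one node \cite{U2}. In the nodal case with non-unitary normal bundle he found that $\ell^2$ is the critical growth for plurisubharmonic functions on a punctured neighborhood. Koike \cite{K} extended this to certain cycles of curves, and deduced that $\mathcal O(D)$ is then not semipositive; see also \cite{Br} for the nine point blow-up. These results are the closest to the present ones. They concern $t=0$ and give no rate. Ueda's exponent reappears here in the expansion $H(\lambda)=\lambda-\lambda^2+O(\lambda^3)$, but his results are not used in the proofs.

Another quantitative question about nef line bundles has been raised by Zhang \cite{Z2}. For a fibration over a curve he conjectures a lower bound for an energy functional on relatively positive metrics, and proves it for almost all realizations of a given model. That conjecture is not addressed here.

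Several of our tools are standard. We make a form positive across a curve by adding a large multiple of the squared distance, and we glue by taking maxima, as in \cite{DP}. Harmonic analysis on a weighted dual graph is used as in \cite{Z1}. The local weights of section \ref{sub:approx} have slopes that are quadratic in a parameter, like the terms of a degenerating theta series \cite{Mu}. Their lower order corrections play the role of the correctors in Evans' perturbed test function method \cite{Ev}.

\subsection{Organization of the paper}

Section \ref{sec:general} introduces the holonomy and a supply of local weights near each component of a divisor on which $\alpha$ vanishes. It also shows that $V_t$ loses only a bounded amount beyond the depth $\ell\sim1/t$. This suffices for the logarithmic bounds, which are proved in section \ref{sec:log}. In section \ref{sec:nonunitary} the local weights are assembled into sub- and supersolutions, from which \eqref{eq:intro-profile} and its consequences are deduced.

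\section{The general setting}\label{sec:general}

From now on $(X,\omega)$ is a connected compact K\"ahler surface, $\alpha$ is a nef class and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For $t>0$ the envelope $V_t$ is a bounded $(\theta+t\omega)$-psh function, and $M(t)$ is non-increasing in $t$. All statements are made for $t$ sufficiently small. The constants $C$, and those implied by $O(\cdot)$, do not depend on $t$ or on the point. They may depend on any parameters that were fixed before $t$.

We will often use the following \emph{gluing principle}. Let finitely many open sets $O_k$ cover a set $\Omega$, and let $u_k:\overline{O_k}\cap\Omega\to[-\infty,\infty[$ be continuous. Suppose that each point of $\Omega\cap\partial O_k$ lies in some $O_l$ with $u_l>u_k$ at that point. Then the function
\[
x\mapsto\max\{u_k(x):x\in O_k\}
\]
is locally the maximum of a fixed subfamily of the $u_k$. It is therefore continuous, and it is $(\theta+t\omega)$-psh if $\Omega$ is open and all the $u_k$ are. The analogous continuity statement holds for minima, with the inequality reversed.

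\subsection{Null divisors}

Let $D\neq0$ be an effective $\R$-divisor such that $\alpha$ has degree zero on each irreducible component of $D$. Choose a composition $\pi:Y\to X$ of blow-ups of points over the support of $D$ such that
\[
\pi^*D=\sum_{i=1}^Na_iD_i,\qquad a_i>0,
\]
has simple normal crossings and any two components meet in at most one point. We write $i\sim j$ if $i\ne j$ and $D_i$ meets $D_j$, and denote the intersection point by $x_{ij}$.

We work on $Y$ and use the same letters $\theta,\omega,D,V_t$ for the pull-backs. Every $(\theta+t\omega)$-psh function on $Y$ is pulled back from $X$, so $V_t$ is also the envelope on $Y$. The form $\omega$ is only semipositive on $Y$.

Let $s_i$ be the canonical section of $\mathcal O(D_i)$. Fix a Hermitian metric on $\mathcal O(D_i)$ with $|s_i|<1$, and denote its curvature form by $\theta_i$. Put
\[
\ell_i:=-a_i\log|s_i|^2>0,\qquad \ell:=\sum_i\ell_i .
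\]
Then $dd^c\ell_i=a_i\theta_i-a_i[D_i]$. When $D$ represents $\alpha$ we choose the metrics so that $\sum a_i\theta_i=\theta$. In that case
\begin{equation}\label{eq:ell}
\theta-dd^c\ell=[D],
\end{equation}
and $-\ell$ is $\theta$-psh. Finally, set
\[
w_{ij}:=a_ia_j\quad(i\sim j),\qquad w_i:=\sum_{j\sim i}w_{ij},\qquad m_i:=a_i\int_{D_i}\omega,\qquad m:=\sum_im_i=\omega\cdot D .
\]
We have $m_i\geq0$, with strict inequality if $D_i$ is not $\pi$-exceptional.

\subsection{The dual graph and the holonomy}\label{sub:graph}

Since $\theta$ has degree zero on $D_i$, there is a function $f_i\in C^\infty(Y)$ with
\[
(\theta+dd^cf_i)|_{D_i}=0 .
\]
Its restriction to $D_i$ is unique up to a constant.

Assume in this subsection that the support of $D$ is connected. A \emph{cochain} is a family of real numbers $r_{ij}=-r_{ji}$, indexed by the pairs $i\sim j$. It is \emph{harmonic} if $\sum_{j\sim i}w_{ij}r_{ij}=0$ for all $i$. The Laplacian of the dual graph,
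\[
(\Delta b)_i:=\sum_{j\sim i}w_{ij}(b_j-b_i),\qquad b\in\R^N,
\]
has the constants as kernel and the vectors of sum zero as image. Hence every cochain becomes harmonic after the addition of a unique coboundary $(h_j-h_i)$.

\begin{defn*}
Add constants to the $f_i$ so that the cochain
\[
c_{ij}:=f_j(x_{ij})-f_i(x_{ij})
\]
is harmonic. We call $c$ the \emph{holonomy} of $D$ and put
\[
\|c\|^2:=\sum_{i<j,\ i\sim j}w_{ij}c_{ij}^2 .
\]
\end{defn*}

The holonomy does not depend on the choice of $\theta$ in $\alpha$. It vanishes exactly when the functions $f_i|_{D_i}$ can be normalized to give a continuous function on $\bigcup D_i$. This is the case, for example, if the dual graph is a tree.

\subsection{Local weights around a component}

Put
\[
\Lambda:=8\max_i a_i\cdot\log\frac1t,\qquad U_i:=\{\ell_i>\Lambda\}.
\]
Then $|s_i|\le t^4$ on $\overline{U_i}$. The sets $U_i$ cover $\{\ell>N\Lambda\}$. If $x\in\overline{U_i}\cap\overline{U_j}$ with $i\ne j$, then $i\sim j$, the distance from $x$ to $x_{ij}$ is $O(t^4)$, and $\ell_k(x)=O(1)$ for $k\neq i,j$. It follows that if $x\in\partial U_i$ and $\ell(x)>N\Lambda$, then for some $j\sim i$
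\begin{equation}\label{eq:boundary}
x\in U_j,\qquad \ell_i(x)=\Lambda,\qquad \ell_j(x)=\ell(x)-\Lambda+O(1).
\end{equation}

Fix an area form $\mu_i$ of total mass one on $D_i$. Choose smooth functions $g_i$ and $g_{ij}$ on $Y$, for $j\sim i$, such that
\[
(\omega+dd^cg_i)|_{D_i}=\frac{m_i}{a_i}\mu_i,\qquad (a_j\theta_j+dd^cg_{ij})|_{D_i}=a_j\mu_i .
\]
Put $\ell_{ij}:=\ell_j+g_{ij}$. For real numbers $q$ and $\sigma=(\sigma_j)_{j\sim i}$ we define the \emph{local weights}
\begin{equation}\label{eq:weight}
u_i^\pm[q,\sigma]:=f_i-q(\ell+f_i)-\sum_{j\sim i}\sigma_j\ell_{ij}+tg_i\pm t^{-2}|s_i|^2 .
\end{equation}
A non-zero $q$ will only be used when \eqref{eq:ell} holds. The last term in \eqref{eq:weight} has size at most $t^6$ on $\overline{U_i}$.

\begin{lem}\label{lem:local}
Fix $\gamma>0$ and a sign. Assume that $|q|,|\sigma_j|\le2$ and that
\begin{equation}\label{eq:degree}
\pm\Big(tm_i-\sum_{j\sim i}w_{ij}\sigma_j\Big)\ge\gamma t .
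\end{equation}
Then, for $t$ small independently of $q$ and $\sigma$,
\[
\theta+t\omega+dd^cu_i^\pm[q,\sigma]=\eta+q[D]+\sum_{j\sim i}\sigma_ja_j[D_j],
\]
where $\eta$ is a smooth form such that $\pm\eta$ is positive definite on $\overline{U_i}$.
\end{lem}

\begin{proof}
The formula holds with $\eta=\eta_0\pm t^{-2}dd^c|s_i|^2$, where
\[
\eta_0=(1-q)(\theta+dd^cf_i)-\sum_{j\sim i}\sigma_j(a_j\theta_j+dd^cg_{ij})+t(\omega+dd^cg_i).
\]
The form $\eta_0$ is bounded in $C^1$. Its restriction to $D_i$ is $a_i^{-1}(tm_i-\sum w_{ij}\sigma_j)\mu_i$.

Cover $D_i$ by finitely many charts with coordinates $(z_1,z_2)$ in which $D_i=\{z_2=0\}$. In such a chart $dd^c|s_i|^2$ is a positive function times $i\,dz_2\wedge d\bar z_2$, up to an error $O(|z_2|)$. On $\overline{U_i}$ we have $|z_2|=O(t^4)$. Hence the matrix of $\pm\eta$ satisfies
\[
\pm\eta_{1\bar1}\ge t/C,\qquad \pm\eta_{2\bar2}\ge t^{-2}/C,\qquad|\eta_{1\bar2}|\le C,
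\]
and it is positive definite for small $t$.
\end{proof}

\subsection{The innermost tube}

The next proposition shows that beyond the depth $\ell\sim 1/t$ the holonomy costs only a bounded amount.

\begin{prop}\label{prop:tube}
There are constants $K$ and $C$ such that
\[
\inf_YV_t\ \ge\inf_{\{\ell\le 2K/t\}}V_t-C .
\]
\end{prop}

\begin{proof}
\emph{Step 1: for a suitable $K$ there is a $(\theta+t\omega)$-psh function $W$ on $T:=\{\ell>K/t\}$ with $|W|\le C$.}

Let $P\subset X$ be the finite set of the points $\pi(x_{ij})$. It contains the image of every exceptional curve. Choose coordinate balls around the points $p\in P$ with disjoint closures, and let $B_p\subset Y$ be their preimages. Choose smooth functions $\rho_p$ with $\theta+dd^c\rho_p=0$ near $\overline{B_p}$.

Fix $\gamma_0>0$ such that $m_i>\gamma_0w_i$ for all non-exceptional $D_i$. For these $i$ let $W_i:=u_i^+[0,\sigma]$, with all $\sigma_j$ equal to $\gamma_0t$. By Lemma \ref{lem:local}, $W_i$ is $(\theta+t\omega)$-psh on $U_i$. On $\overline{U_i}$ it satisfies
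\[
-C_0\le W_i+\gamma_0t\sum_{j\sim i}\ell_j\le C_0
\]
for some constant $C_0$. Subtract constants from the $\rho_p$ so that $-C_1\le\rho_p\le-C_0-2$ on $\overline{B_p}$, and choose $K$ with $\gamma_0K/2>C_0+C_1$.

A point of $T$ that lies in no $B_p$ belongs to $U_i$ for a non-exceptional $D_i$, and it stays at a fixed distance from the other components. At such a point $W_i\ge-C_0-1$. In particular the sets $U_i$ and $B_p$ cover $T$, and on $T\cap\partial B_p$ some $W_i$ exceeds $\rho_p$.

By \eqref{eq:boundary}, a point of $T\cap\partial U_i$ is close to some $x_{ij}$ and has $\ell_j\ge K/2t$. It therefore lies in some $B_p$, and there
\[
W_i\le C_0-\gamma_0K/2<-C_1\le\rho_p .
\]
The gluing principle now applies to the functions $W_i$ and $\rho_p$. It produces $W$, with $-C_1\le W\le C_0$.

\emph{Step 2: conclusion.}
Let $\mu\le0$ be the infimum of $V_t$ over $\{\ell\le2K/t\}$. Then $W+\mu-C_0\le V_t$ on $\{K/t<\ell\le2K/t\}$. Consider the function equal to $\max(V_t,W+\mu-C_0)$ on $T$ and to $V_t$ elsewhere. It is $(\theta+t\omega)$-psh and non-positive, so it is at most $V_t$. Hence $V_t\ge\mu-C_0-C_1$ on $T$.
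\end{proof}

\section{The big and the unitary settings}\label{sec:log}

\subsection{Big classes}

We use the following fact \cite[Theorem 3.17]{Bo}, \cite[Theorem 1.1]{CT}. If $\alpha$ is nef and $\alpha^2>0$, then only finitely many irreducible curves have $\alpha$-degree zero. Moreover, there are $\gamma>0$ and a function $\psi\le0$, with analytic singularities precisely along these curves, such that $\theta+dd^c\psi\ge\gamma\omega$.

\begin{thm}\label{thm:big}
If $\alpha$ is nef and $\alpha^2>0$, then $M(t)=O(\log1/t)$.
\end{thm}

\begin{proof}
Let $D$ be the sum of the curves of degree zero. If $D=0$, then $\psi$ is bounded and so is $M(t)$. Otherwise $\psi\ge-C\ell-C$, by the Nullstellensatz. For $2t<\gamma$ the function
\[
v:=(1-2t/\gamma)V_{2t}+(2t/\gamma)\psi
\]
is non-positive and satisfies $\theta+dd^cv\ge-2t\omega+2t\omega=0$. Hence
\[
V_t\ge v\ge-M(2t)-Ct\ell-C .
\]
Proposition \ref{prop:tube} gives $M(t)\le M(2t)+C$ for all small $t$. The theorem follows by iteration.
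\end{proof}

\subsection{Classes of square zero with unitary holonomy}\label{sub:zero}

Assume from now on that $\alpha^2=0$ and that $\alpha$ is the class of an effective $\R$-divisor $D\ne0$. Since $\alpha$ is nef, it has degree zero on each irreducible component of $D$. A connected component $D'$ of $D$, taken with its multiplicities, satisfies $D'^2=D'\cdot\alpha=0$. By the Hodge index theorem its class is a positive multiple of $\alpha$. After replacing $D$ by a multiple of $D'$ we may, and will, assume that \emph{$D$ is connected}. The holonomy is then defined, and we arrange that \eqref{eq:ell} holds.

\begin{thm}\label{thm:unitary}
If $c=0$, then $M(t)=O(\log1/t)$.
\end{thm}

\begin{proof}
Solve $(\Delta b)_i=m_i-m/N$ with all $b_i\ge0$. Fix $\delta>0$ such that $\delta w_i\le m/2N$ for all $i$, and put
\[
u_i:=u_i^+[tb_i,\sigma],\qquad\sigma_j:=t(b_j-b_i+\delta).
\]
The expression in \eqref{eq:degree} equals $t(m/N-\delta w_i)$, so $u_i$ is $(\theta+t\omega)$-psh on $U_i\setminus D$. Since $tb_i\ge0$ and $tb_i+\sigma_j\geq0$, we also have $-C(1+t\ell)\le u_i\le C$.

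On $(\overline{U_i}\cap\overline{U_j})\setminus D$,
\[
u_i=f_i(x_{ij})-tb_i\ell_i-t(b_j+\delta)\ell_j+O(t).
\]
Since $f_i(x_{ij})=f_j(x_{ij})$, this gives
\[
u_j-u_i=\delta t(\ell_j-\ell_i)+O(t).
\]
By \eqref{eq:boundary} the right hand side is positive on $\partial U_i\cap\{\ell>(N+2)\Lambda\}$, for the appropriate $j$. The $u_i$ therefore glue to a $(\theta+t\omega)$-psh function $u$ on $\{\ell>(N+2)\Lambda\}\setminus D$. It is bounded above, so it extends across $D$.

The function $\max(-\ell,u-(N+4)\Lambda)$ equals $-\ell$ where $\ell<(N+3)\Lambda$. It thus extends by $-\ell$ to a non-positive $(\theta+t\omega)$-psh function on $Y$. Hence $V_t\ge-C(\Lambda+t\ell)$, and Proposition \ref{prop:tube} finishes the proof.
\end{proof}

\section{The non-unitary setting}\label{sec:nonunitary}

We keep the assumptions of section \ref{sub:zero} and now suppose that $c\neq0$. Recall that
\[
\eps_t^2=\frac{tm}{2\|c\|^2}.
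\]

\subsection{The limit profile}

Put
\[
G(y):=\frac23-y+\frac{y^3}3=\frac13(1-y)^2(2+y).
\]
For $\lambda>0$ the function $y\mapsto\lambda y^2+G(y)$ has derivative $y^2+2\lambda y-1$. Its unique minimum on $[-1,1]$ is therefore attained at
\[
y(\lambda):=\sqrt{1+\lambda^2}-\lambda,\qquad 0<y(\lambda)<\min\Big(1,\frac1{2\lambda}\Big).
\]
A direct substitution shows that the minimal value is the function $H$ of the introduction:
\[
H(\lambda)=\min_{|y|\le1}\big(\lambda y^2+G(y)\big)=\frac23-\frac{y(\lambda)}2-\frac{y(\lambda)^3}6 .
\]
It is continuous and increasing on $[0,\infty]$, and it satisfies
\begin{equation}\label{eq:H}
0\le H(\lambda)\le\min\Big(\lambda,\frac23\Big),\qquad H(\lambda)\ge\frac23-\frac1{3\lambda}.
\end{equation}

\subsection{Approximate solutions}\label{sub:approx}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:approx}
Fix $0<\lambda_1<\lambda_2<\infty$ and $\nu>0$, and put $\eps:=\sqrt\nu\,\eps_t$.
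\begin{itemize}
\item If $\nu<1$, there is a $(\theta+t\omega)$-psh function $\Phi$ on $\{\eps\ell>\lambda_1\}$ such that
\[
-\eps^{-1}H(\eps\ell)-C(1+t\ell)\le\Phi\le C .
\]
\item If $\nu>1$, there is a continuous function $\Phi$ on $\Omega:=\{\lambda_1\le\eps\ell\le\lambda_2\}$ such that
\[
\Phi=-\eps^{-1}H(\eps\ell)+O(1).
\]
Moreover, for every $(\theta+t\omega)$-psh function $v$ on $Y$, the maximum of $v-\Phi$ over $\Omega$ is attained at a point where $\eps\ell$ equals $\lambda_1$ or $\lambda_2$.
\end{itemize}
\end{prop}

\begin{proof}
The two cases are treated together. We use the upper sign if $\nu<1$ and the lower sign if $\nu>1$. Write $\eps^2=\tau t$, where $\tau=\nu m/2\|c\|^2$. Choose numbers $y_0,y_1$ with $y(\lambda_1)<y_0<y_1<1$, and put $J:=[-y_1,y_1]$. All estimates below are uniform in $y\in J$.

\emph{Step 1: choice of constants.}
Put $n_i:=\sum_{j\sim i}w_{ij}c_{ij}^2$. Then $\sum_i\tau n_i=2\tau\|c\|^2=\nu m$. We can therefore solve
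\begin{equation}\label{eq:b}
m_i-\tau n_i-(\Delta b)_i=(1-\nu)\frac mN
\end{equation}
with all $b_i\ge0$. Fix $\delta\ne0$ of the same sign as $1-\nu$, with $|\delta|w_i\le|1-\nu|m/2N$ for all $i$.

For $i\sim j$ define
\[
e_{ij}:=\sum_{k\ne i,j}\ell_k(x_{ij}),\qquad
\kappa_{ij}:=c_{ij}g_{ij}(x_{ij})+\sum_{k\sim i,\ k\ne j}c_{ik}\ell_{ik}(x_{ij}).
\]
These numbers are finite, since only $D_i$ and $D_j$ pass through $x_{ij}$. As $e_{ij}=e_{ji}$, the formula
\[
r_{ij}:=c_{ij}\big(f_i(x_{ij})+f_j(x_{ij})+2e_{ij}\big)+2(\kappa_{ji}-\kappa_{ij})
\]
defines a cochain. Choose $h\in\R^N$ such that $\hat r_{ij}:=r_{ij}+h_j-h_i$ is harmonic.

\emph{Step 2: a one-parameter family of weights near each component.}
For $y\in J$ and $i\sim j$ put
\begin{align*}
y_{ij}(y)&:=y-\eps c_{ij}-\eps^2\frac{y}{1-y^2}\,\hat r_{ij},\\
q_i(y)&:=y^2+tb_i,\\
\sigma_{ij}(y)&:=y_{ij}(y)^2-y^2+t(b_j-b_i+\delta),
\end{align*}
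and define
\[
v_{i,y}:=u_i^\pm\big[q_i(y),(\sigma_{ij}(y))_{j\sim i}\big]+\eps yh_i-\frac{G(y)}\eps .
\]
Both $c$ and $\hat r$ are harmonic, so the terms that are linear in them drop out of the sum
\[
\sum_{j\sim i}w_{ij}\sigma_{ij}(y)=\eps^2n_i+t(\Delta b)_i+\delta tw_i+O(\eps^3).
\]
By \eqref{eq:b} we get
\[
tm_i-\sum_{j\sim i}w_{ij}\sigma_{ij}(y)=t\Big((1-\nu)\frac mN-\delta w_i\Big)+O(t^{3/2}).
\]
Thus Lemma \ref{lem:local} applies, and
\begin{equation}\label{eq:sign}
\pm(\theta+t\omega+dd^cv_{i,y})>0\quad\text{on }\overline{U_i}\setminus D .
\end{equation}
Since $\sigma_{ij}(y)=O(\eps|y|+t)$, on the same set we have
\begin{equation}\label{eq:size}
v_{i,y}=-y^2\ell-\frac{G(y)}\eps+O(1+\eps|y|\ell+t\ell).
\end{equation}

\emph{Step 3: matching at a node.}
Let $y\in J$, and suppose that $y':=y_{ij}(y)$ also lies in $J$. We claim that on $(\overline{U_i}\cap\overline{U_j})\setminus D$
\begin{equation}\label{eq:match}
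v_{j,y'}-v_{i,y}=\delta t(\ell_j-\ell_i)+O(\eps^3\ell_i)+O(t).
\end{equation}

On this set a fixed smooth function differs from its value at $x_{ij}$ by $O(t^4)$. Abbreviate $F_i:=f_i(x_{ij})$ and $F_j:=f_j(x_{ij})$, so that $F_j-F_i=c_{ij}$. We have $\ell=\ell_i+\ell_j+e_{ij}+O(t^4)$. Since $\sigma_{ik}(y)=-2\eps yc_{ik}+O(t)$, we also have
\[
\sum_{k\sim i}\sigma_{ik}(y)\ell_{ik}=\sigma_{ij}(y)\ell_j-2\eps y\kappa_{ij}+O(t).
\]
Substituting in \eqref{eq:weight} gives
\begin{equation}\label{eq:affine}
v_{i,y}=-(y^2+tb_i)\ell_i-\big(y_{ij}(y)^2+tb_j+\delta t\big)\ell_j+I_{ij}(y)+O(t),
\end{equation}
where
\[
I_{ij}(y):=F_i-y^2(F_i+e_{ij})+\eps y(2\kappa_{ij}+h_i)-\frac{G(y)}\eps .
\]
The same formula holds for $v_{j,y'}$, with $i$ and $j$ exchanged. Since $y_{ji}(y')=y+O(\eps^3)$, the terms containing $\ell_i$ and $\ell_j$ contribute $\delta t(\ell_j-\ell_i)+O(\eps^3\ell_i)$ to the difference.

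It remains to compare the constant terms. We have $y'^2=y^2-2\eps yc_{ij}+O(t)$. Since $G'(y)=y^2-1$ and $G''(y)=2y$, Taylor's formula gives
\[
\frac{G(y')-G(y)}\eps=(1-y^2)c_{ij}+\eps y\hat r_{ij}+\eps yc_{ij}^2+O(t).
\]
The terms $(1-y^2)c_{ij}$ cancel, and we are left with
\[
I_{ji}(y')-I_{ij}(y)=\eps y\Big(2c_{ij}(F_j+e_{ij})-c_{ij}^2+2(\kappa_{ji}-\kappa_{ij})+h_j-h_i-\hat r_{ij}\Big)+O(t).
\]
Now $2c_{ij}F_j-c_{ij}^2=c_{ij}(F_i+F_j)$. The bracket therefore equals $r_{ij}+h_j-h_i-\hat r_{ij}=0$. This proves \eqref{eq:match}.

\emph{Step 4: maximizing over the parameter.}
On $(\overline{U_i}\setminus D)\cap\{\eps\ell\ge\lambda_1\}$ define the continuous function
\[
\Phi_i:=\max_{y\in J}v_{i,y}.
\]
With $\lambda:=\eps\ell$, formula \eqref{eq:size} gives
\begin{equation}\label{eq:scaled}
\eps v_{i,y}=-\big(\lambda y^2+G(y)\big)+O(\eps(1+\lambda)).
\end{equation}
The function $(\lambda y^2+G(y)-H(\lambda))/(1+\lambda)$ extends to a continuous positive function on the compact set $[\lambda_1,\infty]\times\{y_0\le|y|\le y_1\}$. Comparing with $y=y(\lambda)$, we see that for small $t$ every maximizer $y$ satisfies $|y|<y_0$. In particular $y_{ij}(y)\in J$ for all $j\sim i$.

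Let $x\in\partial U_i\setminus D$ with $\eps\ell(x)\ge\lambda_1$, and take $j$ as in \eqref{eq:boundary}. At $x$ we have $\ell_j-\ell_i\ge\ell/2\ge\lambda_1/2\eps$. Hence $|\delta|t(\ell_j-\ell_i)$ dominates both $\eps^3\ell$ and $t$.

If $\nu<1$, then $\delta>0$. Applying \eqref{eq:match} to a maximizer for $\Phi_i(x)$ gives $\Phi_j(x)>\Phi_i(x)$. If $\nu>1$, then $\delta<0$. Applying \eqref{eq:match}, with $i$ and $j$ exchanged, to a maximizer for $\Phi_j(x)$ gives $\Phi_i(x)>\Phi_j(x)$. By the gluing principle, the function
\[
\Phi(x):=\begin{cases}\max\{\Phi_i(x):x\in U_i\}&\text{if }\nu<1,\\[2pt] \min\{\Phi_i(x):x\in U_i\}&\text{if }\nu>1\end{cases}
\]
is continuous on $\{\eps\ell\ge\lambda_1\}\setminus D$.

\emph{Step 5: the case $\nu<1$.}
By \eqref{eq:sign} each $\Phi_i$ is $(\theta+t\omega)$-psh, and hence so is $\Phi$. We have $q_i\ge0$ and $q_i+\sigma_{ij}=y_{ij}^2+tb_j+\delta t\ge0$, and $G\ge0$ on $J$. Therefore $v_{i,y}\le C$. Thus $\Phi\le C$, and $\Phi$ extends across $D$. The lower bound follows from \eqref{eq:size} with $y=y(\eps\ell)$, because then $\eps|y|\ell\le1/2$.

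\emph{Step 6: the case $\nu>1$.}
The estimate for $\Phi$ on $\Omega$ follows from \eqref{eq:scaled}. The same formula shows that on $\Omega$ every maximizer $y$ is uniformly close to $y(\eps\ell)$, and so lies in $]0,y_0[$. Denote derivatives with respect to $y$ by dots. Since $\ddot\sigma_{ij}=O(t)$, for $y\in[0,y_1]$ we have
\[
\ddot v_{i,y}=-2\ell-\frac{2y}\eps+O(1+t\ell)<0 .
\]
The maximizer is therefore unique and non-degenerate. By the implicit function theorem $\Phi_i$ is smooth on $U_i\cap\{\lambda_1<\eps\ell<\lambda_2\}$, and
\[
dd^c\Phi_i=dd^cv_{i,y}+\frac{i}{2\pi}\,\frac{\partial\dot v_{i,y}\wedge\bar\partial\dot v_{i,y}}{|\ddot v_{i,y}|},
\]
where the right hand side is evaluated at the maximizer. The last term has rank at most one. By \eqref{eq:sign}, the form $\theta+t\omega+dd^c\Phi_i$ thus has a negative direction at every point.

Let $v$ be $(\theta+t\omega)$-psh. The upper semicontinuous function $v-\Phi$ attains a finite maximum on $\Omega$, say at $x$. Suppose that $\lambda_1<\eps\ell(x)<\lambda_2$, and choose $i$ with $x\in U_i$ and $\Phi(x)=\Phi_i(x)$. Since $\Phi\le\Phi_i$ near $x$, the function $v-\Phi_i$ has a local maximum at $x$. By the sub-mean value inequality this forces $\theta+t\omega+dd^c\Phi_i\ge0$ at $x$, which is a contradiction.
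\end{proof}

\begin{rem}
The shape of $H$ can be read off from Steps 2 and 3. Crossing a node shifts the parameter by about $-\eps c_{ij}$. For the slope $y^2$, harmonicity of $c$ makes the total cost of these shifts independent of $y$ and equal to $2\eps^2\|c\|^2$. The available curvature is $tm$, and this determines $\eps_t$. The equation $G'(y)=y^2-1$ is what makes the constant terms match to leading order.
\end{rem}

\subsection{Convergence in the double scaling limit}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a compact K\"ahler surface. Let $\alpha$ be a nef class with $\alpha^2=0$, represented by a connected effective $\R$-divisor $D$ with holonomy $c\ne0$. Then
\[
\lim_{t\to0}\ \sup_X\big|\eps_tV_t+H(\eps_t\ell)\big|=0 .
\]
In particular,
\[
\lim_{t\to0}M(t)\sqrt{(\alpha+t\omega)^2}=\frac43\|c\| .
\]
\end{thm}

\begin{proof}
Since $H$ is continuous on $[0,\infty]$, the functions $\nu^{-1/2}H(\sqrt\nu\,\lambda)$ converge uniformly to $H(\lambda)$ as $\nu\to1$. It is therefore enough to prove, with $\eps=\sqrt\nu\,\eps_t$, that
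\begin{align}
\liminf_{t\to0}\ \inf_Y\big(\eps V_t+H(\eps\ell)\big)&\ge0\quad\text{for each }\nu<1,\label{eq:lower}\\
\limsup_{t\to0}\ \sup_Y\big(\eps V_t+H(\eps\ell)\big)&\le0\quad\text{for each }\nu>1.\label{eq:upper}
\end{align}

\emph{Step 1: proof of \eqref{eq:lower}.}
Fix $\lambda_1>0$ and take $\Phi$ from the first part of Proposition \ref{prop:approx}. Since $\Phi\le C$, the function $\max(-\ell,\Phi-2\lambda_1/\eps)$ equals $-\ell$ where $\eps\ell<3\lambda_1/2$. It extends by $-\ell$ to a non-positive $(\theta+t\omega)$-psh function on $Y$, which is at most $V_t$. With $K$ as in Proposition \ref{prop:tube}, we obtain
\begin{equation}\label{eq:lower2}
\eps V_t\ge-H(\eps\ell)-2\lambda_1-C\eps\quad\text{on }\{\ell\le2K/t\}.
\end{equation}
That proposition then gives $\eps V_t\ge-\frac23-2\lambda_1-C\eps$ everywhere. On $\{\ell>2K/t\}$ we have $H(\eps\ell)\ge\frac23-C\eps$, by \eqref{eq:H}. So \eqref{eq:lower2} holds on all of $Y$, with a larger $C$. Letting $t\to0$ and then $\lambda_1\to0$ proves \eqref{eq:lower}.

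\emph{Step 2: the upper bound where $\eps\ell$ is bounded.}
Fix $R\ge2$. Take $\Phi$ from the second part of Proposition \ref{prop:approx}, with $\lambda_1=1/R$ and $\lambda_2=R^2$. The function
\[
v:=(1-R^{-2})V_t-R^{-2}\ell
\]
is $(\theta+t\omega)$-psh and satisfies $v\le-R^{-2}\ell$. By \eqref{eq:H},
\[
\eps(v-\Phi)\le\begin{cases}1/R+C\eps&\text{where }\eps\ell=1/R,\\[2pt] -1+\frac23+C\eps&\text{where }\eps\ell=R^2.\end{cases}
\]
Hence $\eps(v-\Phi)\le1/R+C\eps$ on $\Omega$. Since $V_t\le0$, we have $V_t\le v+R^{-2}\ell$. It follows that
\begin{equation}\label{eq:upper2}
\eps V_t\le-H(\eps\ell)+\frac3R+C\eps\quad\text{on }\{\eps\ell\le2R\}.
\end{equation}
In the part where $\eps\ell<1/R$, this is immediate from $V_t\le0$ and $H(\lambda)\le\lambda$.

\emph{Step 3: the upper bound close to $D$.}
Cover $D$ by finitely many unit bidiscs, each relatively compact in a coordinate chart in which
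\[
\ell=-a'\log|z_1|^2-a''\log|z_2|^2+O(1),\qquad a'>0,\quad a''\ge0,
\]
and in which $\theta$ and $\omega$ have bounded potentials. Let $\eps\ell(x)>2R$. For small $t$ the point $x$ lies in one of the bidiscs. By continuity there are positive radii $r_k\in[|z_k(x)|,1]$ such that
\[
-a'\log r_1^2-a''\log r_2^2=\frac{3R}{2\eps}.
\]
The torus $\{|z_1|=r_1,\ |z_2|=r_2\}$ is then contained in $\{R\le\eps\ell\le2R\}$. By the maximum principle on the bidisc with these radii, $V_t(x)$ exceeds the supremum of $V_t$ over the torus by at most $C$. Using \eqref{eq:upper2} and \eqref{eq:H}, we get
\[
\eps V_t(x)\le-H(R)+\frac3R+C\eps\le-\frac23+\frac4R+C\eps\le-H(\eps\ell(x))+\frac4R+C\eps .
\]
Letting $t\to0$ and then $R\to\infty$ proves \eqref{eq:upper}.

Finally, $H$ has maximum $2/3$, so $\eps_tM(t)\to2/3$. The last statement follows, since $(\alpha+t\omega)^2\sim2tm=4\|c\|^2\eps_t^2$.
\end{proof}

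The theorem shows in particular that $\|c\|$ does not depend on the resolution $\pi$.

\subsection{Consequences}

\begin{cor}\label{cor:dichotomy}
Let $\alpha$ be a nef class on a compact K\"ahler surface, represented by an effective $\R$-divisor. Then either $M(t)=O(\log1/t)$, or $\sqrt t\,M(t)$ has a finite positive limit. The second alternative occurs exactly when $\alpha\ne0$, $\alpha^2=0$ and $c\ne0$.
\end{cor}

\begin{proof}
The case $\alpha=0$ is trivial. The other cases are covered by Theorems \ref{thm:big}, \ref{thm:unitary} and \ref{thm:main}.
\end{proof}

The corollary applies to \emph{every} nef line bundle $L$ on a rational surface with effective anticanonical divisor. Indeed, on such a surface $h^2(L)=h^0(K_X-L)=0$, so Riemann--Roch gives $h^0(L)\ge1+\frac12(L^2-K_X\cdot L)\geq1$.

\begin{cor}\label{cor:MA}
In the setting of Theorem \ref{thm:main}, let $dV$ be a smooth probability volume form and let $\varphi_t$ be the solution of \eqref{eq:MA}. Then $\eps_t\varphi_t+H(\eps_t\ell)\to0$ uniformly on $X$, and
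\[
\|\varphi_t\|_{L^\infty(X)}\sim\frac{2\sqrt2}{3}\,\frac{\|c\|}{\sqrt{t\,\omega\cdot D}} .
\]
\end{cor}

\begin{proof}
By \cite[Theorem 1]{GPTW}, for a fixed nef class and a fixed smooth volume form the estimate \eqref{eq:GPTW} holds with $C$ independent of $t\in\,]0,1]$. Since $\eps_t\to0$, the corollary follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Nine points on a nodal cubic}\label{sub:example}

Identify the smooth locus of a nodal plane cubic with $\C^*$, in such a way that $1$ is a flex and the two branches at the node correspond to $0$ and $\infty$. Let $X$ be the blow-up of the plane at nine distinct points $p_1,\dots,p_9\in\C^*$. The strict transform $D$ of the cubic is irreducible and anticanonical, and $D^2=0$. Hence $\alpha=c_1(-K_X)$ is nef.

The bundle $\mathcal O(D)|_D$ is associated with the divisor $9[1]-\sum[p_k]$. On the normalization this is the divisor of the function $(z-1)^9/\prod(z-p_k)$. The values of this function at $\infty$ and at $0$ have ratio $\zeta:=p_1\cdots p_9$. So the harmonic potential of $\theta$ on the normalization takes values differing by $\pm\log|\zeta|^2$ at the two preimages of the node.

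Two blow-ups turn $D$ into a triangle with multiplicities $1,2,3$, and so with weights $2,3,6$. On a cycle, a cochain is harmonic when $w_{ij}c_{ij}$ is constant along the cycle. Here the $c_{ij}$ sum to $\pm\log|\zeta|^2$ and $\frac12+\frac13+\frac16=1$. Therefore $\|c\|=\big|\log|\zeta|^2\big|$.

If $|\zeta|=1$, then $M(t)=O(\log1/t)$ by Theorem \ref{thm:unitary}. If $|\zeta|\ne1$, then Theorem \ref{thm:main} gives
\[
M(t)\sim\frac{4\sqrt2}{3}\,\frac{\big|\log|\zeta|\big|}{\sqrt{t\,(-K_X\cdot\omega)}} .
\]
Thus the exponent $1/2$ cannot be improved, even for anticanonical bundles of rational surfaces.

\end{document}
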